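\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hi}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\di}{\mathrm d}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\sotlim}{SOT-lim}

\begin{document}
\title[A sharp strong operator topology adiabatic theorem]{A sharp form of the strong operator topology adiabatic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a self adjoint operator $H$ be perturbed by a term of size $1/\tau$ during a time $\tau$. For every bounded Borel function $f$ we compute the largest possible asymptotic change of $f(H)$, both on each vector and in norm, and show that a generic time independent perturbation attains it. It follows that $f(H)$ is an adiabatic invariant in the strong operator topology, for all $H$ and all perturbations, if and only if $f$ has at most countably many discontinuities. In the norm topology the condition is uniform continuity. For short range Schr\"odinger operators perturbed by potentials every bounded Borel function is invariant, while for a certain sparse potential this is false. The strong convergence extends to unbounded perturbations.
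\end{abstract}
\maketitle

\section{Introduction}

This paper determines which functions of a Hamiltonian are adiabatic invariants when no spectral gap is available. The answer comes from an exact formula for the worst asymptotic error, valid for every self adjoint operator and every bounded Borel function of it.

Two levels at distance $\delta$ already display the competing effects. Couple them by $\theta\sigma_x/\tau$ during a time $\tau$. If $\tau\delta\gg1$, the coupling averages out. If $\tau\delta\ll1$, it rotates the state and transfers an amplitude $\sin\theta$. A fixed pair of levels ends up in the first regime, but a state in the continuous spectrum has neighbors in the second regime for every $\tau$. The issue is whether a function of the energy distinguishes these neighbors, and whether a single perturbation, chosen independently of $\tau$, can exploit this.

In general, let $H$ be self adjoint on a separable Hilbert space $\Hi$, and let $\Lambda(t)$, $t\in[0,1]$, be bounded and self adjoint. In scaled time the propagator solves
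\begin{equation}\label{eq:IVP}
\im\,\partial_t W_\tau(t,s) \ = \ \big(\tau H+\Lambda(t)\big)\,W_\tau(t,s)\;,\qquad W_\tau(s,s)\ =\ \1\;.
\end{equation}
This is the form which the adiabatic problem for an isospectral family of Hamiltonians takes in the co-moving frame. We study the limit $\tau\to\infty$ of
\begin{equation}\label{eq:D}
D_\tau(t,s)\ :=\ W_\tau(t,s)\,f(H)\,W_\tau(t,s)^\dag-f(H)\;.
\end{equation}

The classical theorems of Born and Fock \cite{BF} and Kato \cite{K} concern isolated eigenvalues. For eigenvalues of finite multiplicity the gap condition was removed by Avron and Elgart \cite{AE} and Bornemann \cite{Bo}; see \cite{Sch} for later extensions. The closest work to ours is that of Elgart and Schenker \cite{ES}, who introduced the strong operator topology (SOT) into this problem. They proved that $D_\tau(t,0)\to0$ in norm if $f$ is continuous and vanishes at infinity, and in the SOT if $f$ is the sum of a bounded continuous function and a function of bounded variation. Their results also cover all bounded $f$ when $H$ has pure point spectrum. More recently Facchi, Ligab\`o and Viesti \cite{FLV} showed that, if $H$ has compact resolvent, the bounded functions of $H$ are exactly the symmetries which survive all small static perturbations for all times. Rates in the pure point setting are studied in \cite{BFLVY}.

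These results suggest that $D_\tau$ might tend strongly to zero for every bounded Borel $f$. We show that this is false for \emph{every} $H$ with some continuous spectrum, and we find what replaces it. If $\int_0^1\norm{\Lambda(t)}\di t\le\theta\le\pi/2$, then
\begin{equation}\label{eq:intro}
\limsup_{\tau\to\infty}\ \sup_{t,s}\ \norm{D_\tau(t,s)\psi}\ \le\ \sin\theta\ \norm{\rho_f(H)P_c\psi}\;.
\end{equation}
Here $P_c$ projects onto the continuous subspace of $H$, and $\rho_f(E)$ measures the discontinuity of $f$ at $E$. For a generic constant $\Lambda$ of norm at most $\theta$, equality holds for all $\psi$. There is a similar formula in the norm topology. That the conditions on $f$ in \cite{ES} can be relaxed is a fairly short step from that paper. The main new points are the exact bounds, the converse statements which they contain, and the results on Schr\"odinger operators.

The main result, Theorem~\ref{main}, is stated in Section~\ref{sec:thm}. The upper bounds are proved in Section~\ref{sec:upper} and their optimality in Section~\ref{sec:lower}. Section~\ref{sec:schr} asks whether all Borel functions are allowed when $H$ is a Schr\"odinger operator and $\Lambda$ a potential. Section~\ref{sec:unb} treats unbounded perturbations.

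\section{The theorem and what follows from conservation of energy}\label{sec:thm}

We write $P(A)$ for the spectral projection of $H$ on a Borel set $A$, and $P_E=P(\{E\})$. Functions $f:\R\to\C$ are always bounded and Borel. The following objects enter the statement.
\begin{enumerate}
\item As in \cite{ES}, $\Lambda$ is \emph{$L^1$ in norm}, by which we mean Bochner integrable for the operator norm. We assume this until Section~\ref{sec:unb}.
\item For $E\in\R$ and $c\in\C$ let
\begin{equation}\label{eq:rho}
\rho(E,c):=\lim_{\delta\downarrow0}\norm{(f(H)-c)\,P\big((E-\delta,E+\delta)\big)}\;,\qquad \rho_f(E):=\rho(E,f(E))\;.
\end{equation}
Since $\rho$ is upper semicontinuous in $E$ and $1$-Lipschitz in $c$, the function $\rho_f$ is Borel. It vanishes wherever $f$ is continuous.
\item Let $UC_b$ denote the bounded uniformly continuous functions, and let
\begin{equation}
d_f\ :=\ \inf_{g\in UC_b}\norm{f(H)-g(H)}_{\rm ess}\;,
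\end{equation}
where $\norm{\cdot}_{\rm ess}$ is the distance to the compact operators.
\item Let $\B_\theta$ be the set of self adjoint operators of norm at most $\theta$, equipped with the SOT. This space is completely metrizable.
\end{enumerate}

\begin{thm}\label{main}
Let $H$ be self adjoint, $f$ a bounded Borel function, $\theta>0$ and $\theta_*=\min(\theta,\pi/2)$.
\begin{enumerate}
\item If $\int_0^1\norm{\Lambda(t)}\di t\le\theta$, then for every $\psi\in\Hi$
\begin{align}
\limsup_{\tau\to\infty}\ \sup_{t,s\in[0,1]}\norm{D_\tau(t,s)\psi}\ &\le\ \sin\theta_*\,\norm{\rho_f(H)P_c\psi}\;,\label{eq:sot}\\
\limsup_{\tau\to\infty}\ \sup_{t,s\in[0,1]}\norm{D_\tau(t,s)}\ &\le\ 2\sin\theta_*\;d_f\;.\label{eq:norm}
\end{align}
\item There is a dense $G_\delta$ set of time independent $\Lambda\in\B_\theta$ for which \eqref{eq:norm} is an equality and \eqref{eq:sot} is an equality for every $\psi$. This remains so if the suprema are replaced by the values at $(t,s)=(1,0)$.
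\end{enumerate}
\end{thm}

Call $f(H)$ a \emph{strong invariant} if, for every $\Lambda$, $D_\tau(t,s)\to0$ in the SOT uniformly in $t,s$. Call it a \emph{norm invariant} if the same is true in norm.

\begin{cor}\label{fixedH}
Fix $H$.
\begin{enumerate}
\item $f(H)$ is a strong invariant if and only if $\rho_f(H)P_c=0$.
\item $f(H)$ is a norm invariant if and only if $f(H)=g(H)+K$ with $g\in UC_b$ and $K$ compact.
\item Every $f(H)$ is a strong invariant if and only if $H$ has pure point spectrum.
\end{enumerate}
\end{cor}

\begin{cor}\label{allH}
Fix $f$.
\begin{enumerate}
\item $f(H)$ is a strong invariant for every $H$ if and only if $f$ has at most countably many discontinuities.
\item $f(H)$ is a norm invariant for every $H$ if and only if $f\in UC_b$.
\end{enumerate}
\end{cor}

\noindent{\it Remarks}:
\begin{enumerate}
\item Both classes in Corollary~\ref{allH} are strictly larger than those of \cite{ES}, as $\sin(1/E)$ and $\sin E$ show. By Theorem~\ref{main}(2), neither can be enlarged by asking $\Lambda$ to be small or constant in time.
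\item The description of robust symmetries in \cite{FLV} does not extend to any operator with continuous spectrum. It fails already at times of the order of the inverse coupling.
\item Measurability of $\Lambda$ in norm cannot be replaced by strong continuity. On $L^2(\R)\otimes\C^2$ take $H=-\im\,\di/\di x+\sigma_z/2$ and
\[
\Lambda(t)=\tfrac\pi2\,\e^{-\im t\alpha(x)\sigma_z/2}\,\sigma_x\,\e^{\im t\alpha(x)\sigma_z/2}\;,
\]
where $\alpha=k!$ on $((k-1)!,k!]$ for $k\ge2$, and $\alpha=0$ elsewhere. Along $\tau=k!$ we have $\e^{\im\tau tH}\Lambda(t)\e^{-\im\tau tH}\to\frac\pi2\sigma_x$ strongly for $0<t<1$. Hence $\e^{\im\tau H}W_\tau(1,0)\to-\im\sigma_x$ strongly. Thus $D_\tau(0,1)\not\to0$ for every nonzero continuous $f$ vanishing at infinity.
\end{enumerate}

We collect some standard facts about \eqref{eq:IVP}. The propagator is defined through $\Omega_\tau(t,s):=\e^{\im\tau(t-s)H}W_\tau(t,s)$, the solution of
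\begin{equation}\label{eq:volterra}
\Omega_\tau(t,s)\ =\ \1-\im\int_s^t\e^{\im\tau(r-s)H}\Lambda(r)\e^{-\im\tau(r-s)H}\,\Omega_\tau(r,s)\,\di r\;.
\end{equation}
It is unitary, $W_\tau(t,s)^\dag=W_\tau(s,t)$, and
\begin{equation}\label{eq:back}
\partial_rW_\tau(t,r)x\ =\ \im\,W_\tau(t,r)\big(\tau H+\Lambda(r)\big)x\;,\qquad x\in\Dom H\;.
\end{equation}
Moreover
\begin{equation}\label{eq:comm}
\norm{D_\tau(s,t)\psi}\ =\ \norm{[f(H),W_\tau(t,s)]\psi}\ =\ \norm{[f(H),\Omega_\tau(t,s)]\psi}\;,
\end{equation}
so our task is to estimate commutators. We often drop the arguments of $W$ and $\Omega$. \emph{All limits as $\tau\to\infty$ are understood to be uniform in $t,s$.}

By Duhamel's formula, replacing $\Lambda$ by $\Lambda'$ changes $W$ by at most $\int_0^1\norm{\Lambda-\Lambda'}$ in norm, whatever $\tau$ is. To prove that a commutator tends to zero we may therefore assume that $\Lambda$ is a step function. In that case $W$ is a product of a bounded number of factors
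\begin{equation}\label{eq:factor}
\e^{-\im h(\tau H+L)}\;,\qquad|h|\le1\;,
\end{equation}
where $L$ runs through the values of $\Lambda$. Each factor conserves $H+L/\tau$, and this is all that is needed for continuous functions. The second half of the next proof is a version of the known fact that uniformly continuous functions are operator continuous; see \cite{AP}.

\begin{lemma}\label{UC}
If $g\in UC_b$, then $\norm{[g(H),W_\tau(t,s)]}\to0$.
\end{lemma}

\begin{proof}
The operator \eqref{eq:factor} commutes with $\e^{\im u(H+L/\tau)}$, which differs from $\e^{\im uH}$ by at most $|u|\norm L/\tau$. This proves the lemma for $g(E)=\e^{\im uE}$, first for step functions and then for all $\Lambda$.

Now let $g$ have modulus of continuity $\omega$, and fix $\delta>0$. Let $k\ge0$ be a Fej\'er kernel with $\int k=1$ whose Fourier transform is supported in $[-\delta,\delta]$. Put
\[
W'\ =\ \int k(u)\,\e^{\im uH}W\e^{-\im uH}\,\di u\;.
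\]
Then $\norm{W'}\le1$, and $\norm{W-W'}\to0$ by the first step and dominated convergence. Let $p_j=P([j\delta,(j+1)\delta))$. The condition on the Fourier transform gives $p_iW'p_j=0$ for $|i-j|\ge2$. Hence, with $G=\sum_jg(j\delta)p_j$,
\[
[G,W']\ =\ \sum_\pm\sum_j\big(g((j\pm1)\delta)-g(j\delta)\big)\,p_{j\pm1}W'p_j\;,
\]
which has norm at most $2\omega(\delta)$. Since $\norm{g(H)-G}\le\omega(\delta)$, we obtain
\[
\norm{[g(H),W]}\ \le\ 4\omega(\delta)+2\norm g_\infty\norm{W-W'}\;.
\]
Let $\tau\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Upper bounds for discontinuous functions}\label{sec:upper}

Two more ingredients are needed. The first disposes of the point spectrum. It is essentially \cite[Lemma 2]{ES}; we include a short proof by the approximate commutator method of \cite{AE,Bo}.

\begin{lemma}\label{eig}
If $H\psi=E\psi$, then $(\1-P_E)W_\tau(t,s)\psi\to0$. Consequently $[f(H),W_\tau(t,s)]\psi\to0$ for every $f$ and every $\psi\in\Ran(\1-P_c)$.
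\end{lemma}

\begin{proof}
We may take $E=0$. Let $Z(t,s)$ be the propagator on $\Ran P_0$ generated by $P_0\Lambda(t)P_0$, and let $u_s(r)=(\1-P_0)\Lambda(r)Z(r,s)\psi$. By \eqref{eq:back},
\begin{equation}\label{eq:ZW}
Z(t,s)\psi-W_\tau(t,s)\psi\ =\ \im\int_s^tW_\tau(t,r)\,u_s(r)\,\di r\;.
\end{equation}
Again by \eqref{eq:back}, for $x\in\Dom H$ and $a,b\in[0,1]$,
\[
\norm{\int_a^bW_\tau(t,r)Hx\,\di r}\ \le\ \frac1\tau\Big(2+\int_0^1\norm{\Lambda}\Big)\norm x\;.
\]
Thus the contractions $u\mapsto\int_s^tW_\tau(t,r)u(r)\,\di r$, defined on $L^1([0,1];\Ran(\1-P_0))$, tend to zero on step functions with values in $\Ran H$. These are dense, so the convergence is uniform on compact sets. The map $s\mapsto u_s$ is continuous into $L^1$, so its range is compact and \eqref{eq:ZW} tends to zero. This proves the first claim.

For an eigenvector, $[f(H),W]\psi=(f(H)-f(E))(\1-P_E)W\psi$. The second claim follows by linearity and density.
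\end{proof}

The second ingredient is the speed limit of Mandelstam and Tamm \cite{MT}, which is the source of the constant $\sin\theta_*$.

\begin{lemma}\label{angle}
If $\int_0^1\norm\Lambda\le\theta$, then $Y:=\Omega_\tau(t,s)-\cos\theta_*$ satisfies $\norm Y\le\sin\theta_*$.
\end{lemma}

\begin{proof}
For $\theta\ge\pi/2$ there is nothing to prove. Otherwise let $\norm x=1$. By \eqref{eq:volterra}, the points $x$ and $\Omega x$ are joined by a path of length at most $\theta$ on the unit sphere. Hence $\mathrm{Re}\langle x,\Omega x\rangle\ge\cos\theta$, and $\norm{Yx}^2\le1-2\cos^2\theta+\cos^2\theta=\sin^2\theta$.
\end{proof}

The following decomposition is used here and in the next section. Let $\psi\in\Ran P_c$ be a unit vector and $0<\epsilon<1$. Divide $\R$ into finitely many Borel sets on which $f$ and $\rho_f$ are constant up to $\epsilon$, and use inner regularity of the spectral measure of $\psi$. We obtain disjoint compact sets $K_1,\dots,K_m$ and numbers $c_k\in\C$, $\rho_k\ge0$ such that, with $\psi_k=P(K_k)\psi$,
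\begin{equation}\label{eq:K}
|f-c_k|\le\epsilon\ \text{ and }\ |\rho_f-\rho_k|\le\epsilon\ \text{ on }K_k\;,\qquad\Big\|\psi-\sum_k\psi_k\Big\|\le\epsilon\;.
\end{equation}
Let $O(\epsilon)$ denote an error bounded by $C\epsilon$, where $C$ depends only on $\norm f_\infty$. From \eqref{eq:K} we read off
\begin{gather}
|\rho(E,c_k)-\rho_k|\ \le\ 2\epsilon\qquad\text{for }E\in K_k\;,\label{eq:K1}\\
\Big(\sum_k\rho_k^2\norm{\psi_k}^2\Big)^{1/2}\ =\ \norm{\rho_f(H)\psi}+O(\epsilon)\;,\label{eq:K2}\\
[f(H),X]\psi\ =\ \sum_k(f(H)-c_k)X\psi_k+O(\epsilon)\qquad\text{whenever }\norm X\le1\;.\label{eq:K3}
\end{gather}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
By \eqref{eq:comm} it suffices to estimate $[f(H),Y]$. For \eqref{eq:sot}, Lemma~\ref{eig} allows us to assume that $\psi$ is a unit vector in $\Ran P_c$. By \eqref{eq:K1} and compactness, the $K_k$ have disjoint open neighborhoods $U_k$ with
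\[
\norm{(f(H)-c_k)P(U_k)}\ \le\ \rho_k+3\epsilon\;.
\]
Choose continuous $g_k$ with compact support in $U_k$, such that $0\le g_k\le1$ and $g_k=1$ on $K_k$. Lemma~\ref{UC} gives $Y\psi_k=g_k(H)Y\psi_k+o(1)$. So, by \eqref{eq:K3},
\[
[f(H),Y]\psi\ =\ \sum_k(f(H)-c_k)\,g_k(H)\,Y\psi_k+O(\epsilon)+o(1)\;.
\]
The terms of the sum are orthogonal. By Lemma~\ref{angle}, the $k$th has norm at most $(\rho_k+3\epsilon)\sin\theta_*\norm{\psi_k}$. Now use \eqref{eq:K2} and let $\epsilon\to0$.

For \eqref{eq:norm}, let $a>d_f$, and choose $g\in UC_b$ so that $h=f-g$ has $\norm{h(H)}_{\rm ess}<a$. As $h(H)$ is normal, the projection $P(\{|h|>a\})$ has finite rank. It is therefore a finite sum of finite rank eigenprojections $P_E$, and
\[
f(H)\ =\ g(H)+\sum_Eh(E)P_E+X\;,\qquad\norm X\le a\;.
\]
The first term is handled by Lemma~\ref{UC}. For the finite sum write
\[
[P_E,W]=P_EW(\1-P_E)-(\1-P_E)WP_E\;.
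\]
This tends to zero in norm, by Lemma~\ref{eig} applied to $W_\tau(t,s)$ and to its adjoint $W_\tau(s,t)$. Finally, $\norm{[X,Y]}\le2a\sin\theta_*$.
\end{proof}

\section{Why the bounds cannot be improved -- a category argument}\label{sec:lower}

For a given $\tau$ one can saturate the bounds by coupling states whose energies differ by much less than $1/\tau$. This is the mechanism in Aizenman's example of independent two level systems \cite[Sec.~5]{ES}, which shows failure in norm. For failure in the SOT, the same vector must be moved at infinitely many scales by one perturbation, and the couplings for different scales could interfere. We will see that finite rank modifications do not affect the dynamics at late scales. Baire's theorem then combines the scales, in the spirit of Simon's Wonderland theorem \cite{Si}.

For $\Lambda\in\B_\theta$ put $T_\tau(\Lambda)=\e^{\im(\tau H+\Lambda)}=W_\tau(0,1)$, so that
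\[
\norm{D_\tau(1,0)\psi}=\norm{[f(H),T_\tau(\Lambda)]\psi}\;.
\]
Every nonempty open subset of $\B_\theta$ contains a set of the form
\begin{equation}\label{eq:cyl}
\{\,L+\bar FM\bar F\ :\ M\in\B_\theta\,\}\;,
\end{equation}
where $F$ is an orthogonal projection of finite rank, $\bar F=\1-F$, and $L=FLF\in\B_\theta$. Indeed, given $\Lambda_0\in\B_\theta$ and vectors $x_1,\dots,x_p$, let $F$ project onto the span of the $x_i$ and $\Lambda_0x_i$, and let $L=F\Lambda_0F$. All operators in \eqref{eq:cyl} then belong to $\B_\theta$ and agree with $\Lambda_0$ on the $x_i$.

\begin{lemma}\label{dense}
Fix $F$ and $L$. Given $M_n\in\B_\theta$, write $T_n=T_n(L+\bar FM_n\bar F)$.
\begin{enumerate}
\item For every unit vector $\psi\in\Ran P_c$ and $0<\epsilon<1$ one can choose the $M_n$ so that
\[
\liminf_{n\to\infty}\norm{[f(H),T_n]\psi}\ \ge\ \sin\theta_*\norm{\rho_f(H)\psi}-O(\epsilon)\;.
\]
\item One can choose the $M_n$ so that $\liminf_{n}\norm{[f(H),T_n]}\ge2\sin\theta_*\,d_f$.
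\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $M_n$ will commute with a real function $H_n$ of $H$ such that $\norm{H-H_n}\le n^{-2}$. For a vector $x$ put $x(r)=\e^{\im rnH_n}\e^{\im rM_n}x$. Since
\[
L+\bar FM_n\bar F-M_n\ =\ LF-\bar FM_nF-FM_n\;,
\]
Duhamel's formula gives
\begin{equation}\label{eq:duh}
\norm{T_nx-x(1)}\ \le\ \frac{\norm x}n+\int_0^1\big(2\theta\norm{Fx(r)}+\norm{FM_nx(r)}\big)\,\di r\;.
\end{equation}

(1) Take the decomposition \eqref{eq:K}. Let $I_j=[j/n^2,(j+1)/n^2)$ and $H_n=\sum_j(j/n^2)P(I_j)$. For large $n$ each $I_j$ meets at most one $K_k$. Consider the finitely many $j$ for which $a_j:=\norm{P(I_j)\psi_k}>0$ for some $k=k(j)$, and put $u_j=P(I_j)\psi_{k(j)}/a_j$. We claim that there is a unit vector $v_j\in\Ran P(I_j)$ with
\begin{equation}\label{eq:vj}
v_j\perp u_j\;,\qquad\norm{(f(H)-c_k)v_j}\ \ge\ \rho_k-4\epsilon\;,\qquad k=k(j)\;.
\end{equation}
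The spectral measure of $\psi$ has no atoms. Hence $\Ran P(I_j)$ is infinite dimensional, which settles the case $\rho_k\le4\epsilon$. For the same reason $K_k$ meets the interior of $I_j$, so $\norm{(f(H)-c_k)P(I_j)}\ge\rho_k-2\epsilon$ by \eqref{eq:K1}. If $\rho_k>4\epsilon$, we may therefore take $v_j$ in the range of $P(I_j\cap\{|f-c_k|>\rho_k-3\epsilon\})$. This set is disjoint from $K_k$, and \eqref{eq:vj} follows.

Define
\[
M_n\ =\ \theta_*\sum_j\big(|u_j\rangle\langle v_j|+|v_j\rangle\langle u_j|\big)\;,\qquad w_k\ =\ \sum_{j:\,k(j)=k}a_jv_j\;.
\]
Then $M_n\in\B_\theta$ commutes with $H_n$. Also $M_n\psi_k=\theta_*w_k$ and $M_nw_k=\theta_*\psi_k$, so
\[
\e^{\im rM_n}\psi_k\ =\ \cos(r\theta_*)\,\psi_k+\im\sin(r\theta_*)\,w_k\;.
\]
To see that the right side of \eqref{eq:duh} tends to zero for $x=\psi_k$, it is thus enough to show that
\begin{equation}\label{eq:rage}
\int_0^1\big|\langle z,\e^{\im rnH_n}y\rangle\big|^2\,\di r\ \longrightarrow\ 0\qquad\text{for fixed }z\in\Hi\text{ and }y=\psi_k,\ w_k\;.
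\end{equation}
The vector $w_k$ depends on $n$, so we need a quantitative form of Wiener's theorem, as in \cite{Str,La}. Let $\nu$ be the spectral measure of $H_n$ for the pair $z,y$, and let $J_l=[l/n,(l+1)/n)$. Each $J_l$ is a union of intervals $I_j$. So $P(J_l)$ is also the spectral projection of $H_n$ on $J_l$, and $\norm{P(J_l)y}\le\norm{P(J_l)\psi}$ for both choices of $y$. Bounding the indicator function of $[0,1]$ by $\e^{1-r^2}$, we find that the integral in \eqref{eq:rage} is at most
\begin{multline*}
C\iint\e^{-n^2(E-E')^2/4}\,\di|\nu|(E)\,\di|\nu|(E')\ \le\ C'\sum_l|\nu|(J_l)^2\\
\le\ C'\sum_l\norm{P(J_l)z}^2\norm{P(J_l)y}^2\ \le\ C'\norm z^2\,\sup_l\norm{P(J_l)\psi}^2\;.
\end{multline*}
The last expression tends to zero, because a finite measure without atoms gives uniformly small weight to short intervals. This proves \eqref{eq:rage}.

We conclude that $T_n\psi_k=\e^{\im nH_n}(\cos\theta_*\,\psi_k+\im\sin\theta_*\,w_k)+o(1)$. Insert this in \eqref{eq:K3}. Since $\sum_k(f(H)-c_k)\psi_k=O(\epsilon)$, the result is
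\[
[f(H),T_n]\psi\ =\ \im\sin\theta_*\,\e^{\im nH_n}\sum_ja_j\,(f(H)-c_{k(j)})\,v_j+O(\epsilon)+o(1)\;.
\]
The terms of the sum are orthogonal, and $\sum_{k(j)=k}a_j^2=\norm{\psi_k}^2$. The claim follows from \eqref{eq:vj} and \eqref{eq:K2}.

(2) We may assume $d_f>0$. The argument adapts Stampfli's computation of the norm of a derivation \cite{St}. Let $\Gamma_n$ be finite rank projections, spanned by eigenvectors of $H$, which increase strongly to $\1-P_c$. For an interval $I$, let $R(I)$ be the radius of the smallest closed disc containing the spectrum of $f(H)$ restricted to $\Ran P(I)(\1-\Gamma_n)$. If this space is zero, use the disc $\{0\}$.

Cover $\R$ by the intervals $I_j=\big(\frac{j-1}{2n^2},\frac{j+1}{2n^2}\big)$, and let $\varphi_j$ be the associated partition of unity by tent functions. If $\zeta_j$ is the center of the disc for $I_j$, then $g=\sum_j\zeta_j\varphi_j$ is bounded and Lipschitz. Since $|f-g|\le\sum_j\varphi_j|f-\zeta_j|$,
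\[
d_f\ \le\ \norm{(f(H)-g(H))(\1-\Gamma_n)}\ \le\ \sup_jR(I_j)\;.
\]
So one of these intervals, say $I^{n}$ with midpoint $E_n$, has $R(I^n)>d_f-1/n$. We take $n>1/d_f$.

The center of a smallest enclosing disc is a convex combination $\sum_iq_iz_i$ of finitely many distinct points $z_i$ of the spectrum which lie on the boundary circle. Let $x_i\in\Ran P(I^n)(\1-\Gamma_n)$ be unit vectors in the spectral subspaces of $f(H)$ for small disjoint discs around the $z_i$, and let $\xi_n=\sum_i\sqrt{q_i}\,x_i$. As these discs shrink, the standard deviation of $f(H)$ in the state $\xi_n$ tends to $R(I^n)$. We thus obtain orthonormal vectors $\xi_n,\eta_n\in\Ran P(I^n)(\1-\Gamma_n)$ with
\[
f(H)\xi_n\ =\ a_n\xi_n+b_n\eta_n\;,\qquad b_n>d_f-1/n\;.
\]
Both sequences tend weakly to zero, since for every $z\in\Hi$
\[
\norm{P(I^n)(\1-\Gamma_n)z}\ \le\ \norm{P(I^n)P_cz}+\norm{(\1-P_c-\Gamma_n)z}\ \longrightarrow\ 0\;.
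\]

Let $M_n=\theta_*(|\xi_n\rangle\langle\xi_n|-|\eta_n\rangle\langle\eta_n|)$. Let $H_n$ equal $E_n$ on $\Ran P(I^n)$ and $H$ on its complement. By \eqref{eq:duh},
\[
T_n\xi_n=\e^{\im nE_n+\im\theta_*}\xi_n+o(1)\;,\qquad T_n\eta_n=\e^{\im nE_n-\im\theta_*}\eta_n+o(1)\;.
\]
Therefore $[f(H),T_n]\xi_n=2\im\,b_n\sin\theta_*\,\e^{\im nE_n}\eta_n+o(1)$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
For fixed $\tau$, the map $\Lambda\mapsto T_\tau(\Lambda)$ is strongly continuous on $\B_\theta$, by Duhamel's formula and dominated convergence. Hence, for $N\ge1$ and unit vectors $\psi\in\Ran P_c$, the sets
\begin{gather*}
\bigcup_{\tau>N}\big\{\Lambda:\ \norm{[f(H),T_\tau(\Lambda)]\psi}>\sin\theta_*\norm{\rho_f(H)\psi}-1/N\big\}\;,\\
\bigcup_{\tau>N}\big\{\Lambda:\ \norm{[f(H),T_\tau(\Lambda)]}>2\sin\theta_*\,d_f-1/N\big\}
\end{gather*}
are open. By Lemma~\ref{dense} they meet every set \eqref{eq:cyl}, so they are dense. Intersect them over all integers $N\ge1$ and over a countable dense set of unit vectors $\psi\in\Ran P_c$. By Baire's theorem the result is a dense $G_\delta$.

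For $\Lambda$ in this set, the inequalities opposite to \eqref{eq:sot} and \eqref{eq:norm} hold at $(t,s)=(1,0)$, the former for the chosen $\psi$. It extends to $\Ran P_c$ by continuity and homogeneity, and to $\Hi$ by Lemma~\ref{eig}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fixedH}]
Part (1) is immediate from Theorem~\ref{main}. For (2), note that $g\mapsto g(H)$ induces a $*$-homomorphism from $UC_b$ to the Calkin algebra. Its range is closed, so $d_f=0$ exactly when $f(H)-g(H)$ is compact for some $g\in UC_b$.

In (3), sufficiency follows from (1). Conversely, let $\mu$ be the spectral measure of a unit vector $\psi\in\Ran P_c$, and let $S$ be its support. Cover a countable dense subset of $S$ by an open set $U$ with $\mu(U)<1/2$, and take $f=\chi_U$. If an open interval $I$ meets $S$, then $\mu(I\cap U)>0$. Hence $\rho_f=1$ on $S\setminus U$, and $\norm{\rho_f(H)\psi}^2>1/2$.
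\end{proof}

\begin{proof}[Proof of Corollary~\ref{allH}]
Sufficiency follows from Corollary~\ref{fixedH}, since $P(A)P_c=0$ for countable $A$. For necessity, choose a countable set $S$ such that the points $(E,f(E))$, $E\in S$, are dense in the graph of $f$.

The set of discontinuities of $f$ is an $F_\sigma$. If it is uncountable, it contains a Cantor set and so carries a probability measure $\mu$ without atoms. Let $H$ be multiplication by $E$ on $L^2(\mu)\oplus\ell^2(S)$. Then $\norm{(f(H)-c)P(I)}=\sup_I|f-c|$ for open $I$. So $\rho_f>0$ at every discontinuity, and $\rho_f(H)P_c\ne0$.

For (2), let $H$ be multiplication by $E$ on $\ell^2(S)\otimes\ell^2(\Z)$. Then $\norm{f(H)-g(H)}_{\rm ess}=\sup_\R|f-g|$ for $g\in UC_b$. Since $UC_b$ is closed under uniform limits, $d_f=0$ only if $f\in UC_b$.
\end{proof}

\section{Schr\"odinger operators -- a theorem and a counter-example}\label{sec:schr}

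The perturbations in Section~\ref{sec:lower} are in general nonlocal, and one may hope that all Borel functions are invariant when $\Lambda(t)$ is a potential. This depends on $H$.

Let $H=H_{\rm free}+V$ with $V$ real and bounded. Here $H_{\rm free}$ is $-\Delta$ on $L^2(\R^d)$ or the nearest neighbor hopping operator on $\ell^2(\Z^d)$. Let $B_R$ be multiplication by the indicator function of $\{|x|\le R\}$, and let $|A|$ denote Lebesgue measure.

\begin{thm}\label{local}
Suppose that there is a closed countable set $\mathcal N\subset\R$ such that, for every compact $J\subset\R\setminus\mathcal N$,
\begin{equation}\label{eq:AH}
\norm{P(A)B_R}^2\ \le\ C_J\,R\,|A|\qquad\text{for all Borel }A\subset J\text{ and }R\ge1\;.
\end{equation}
Let $\Lambda$ be $L^1$ in norm, with each $\Lambda(t)$ a multiplication operator. Then $D_\tau(t,s)\to0$ in the SOT, uniformly in $t,s$, for every bounded Borel function $f$.
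\end{thm}

No decay or smoothness is required of $\Lambda$. The hypothesis on $H$ holds on $L^2(\R^d)$ whenever $|V(x)|\le C(1+|x|)^{-1-\epsilon}$, with $\mathcal N$ consisting of $0$ and the eigenvalues. Indeed, the limiting absorption principle in the Agmon--H\"ormander spaces \cite{AH}, \cite[Ch.~XIV]{Ho} gives $\norm{B_R(H-E-\im\eta)^{-1}B_R}\le C_JR$ for $E\in J$, $0<\eta\le1$ and $R\ge1$. Stone's formula turns this into \eqref{eq:AH}.

\begin{proof}
We may assume that $\Lambda$ is a step function whose values are potentials. The space $\Ran P(\mathcal N)$ is covered by Lemma~\ref{eig}. By density it remains to treat $\psi=P(J)B_R\varphi$, with $J\subset\R\setminus\mathcal N$ compact and $R$, $\varphi$ fixed. By \eqref{eq:AH}, the spectral measure of $\psi$ has a bounded density. Let $\phi=W_\tau(t,s)\psi$ with $\tau\ge1$. Constants below are independent of $\tau,t,s$. We use two properties of $\phi$.

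First, its spectral density is bounded on the scale $1/\tau$. For real $j$, the resolvent identity shows that $\norm{(\tau H-j-\im)^{-1}x}$ and $\norm{(\tau H+L-j-\im)^{-1}x}$ agree up to a factor $1+\norm L$. The latter is conserved by \eqref{eq:factor}. Therefore
\begin{equation}\label{eq:coarse}
\norm{(\tau H-j-\im)^{-1}\phi}^2\ \le\ C\norm{(\tau H-j-\im)^{-1}\psi}^2\ \le\ C'/\tau\;.
\end{equation}

Second, it propagates at most ballistically:
\begin{equation}\label{eq:ball}
\beta(v)\ :=\ \sup_{\tau\ge1}\ \sup_{t,s}\ \sup_{0\le u\le2\pi}\norm{(\1-B_{v\tau})\,\e^{-\im u\tau H}\phi}\ \longrightarrow\ 0\qquad(v\to\infty)\;.
\end{equation}
To see this in the continuum, let $h=-\Delta+U$ with $U$ real and bounded, and let $y,\nabla y,|x|y\in L^2$. Conservation of energy and the estimate of Radin and Simon \cite{RaS} give
\[
\norm{\nabla\e^{-\im uh}y}^2\le p^2:=\norm{\nabla y}^2+2\norm U_\infty\norm y^2\;,\qquad\norm{|x|\e^{-\im uh}y}\le\norm{|x|y}+2p|u|\;.
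\]
Applying these to each factor \eqref{eq:factor} and to $\e^{-\im u\tau H}$, we get $\norm{|x|\e^{-\im u\tau H}Wy}\le C_y\tau$. Chebyshev's inequality yields \eqref{eq:ball} with $y$ in place of $\psi$, and such $y$ are dense. On the lattice the same argument works because $[H_{\rm free},|x|]$ is bounded.

Now let $J'\subset\R\setminus\mathcal N$ be a compact neighborhood of $J$, and let $A\subset J'$. Consider the Fourier coefficients
\[
\phi_j\ =\ \frac1{2\pi}\int_0^{2\pi}\e^{\im ju}\e^{-\im u\tau H}\phi\,\di u\ =\ \kappa(\tau H-j)\phi\;,\qquad j\in\Z\;,
\]
where $|\kappa(\lambda)|=|\sin\pi\lambda|/|\pi\lambda|$. Since $|\kappa(\lambda)|\le\sqrt2/|\lambda-\im|$, eq.~\eqref{eq:coarse} gives $\norm{\phi_j}^2\le C/\tau$. By Parseval's identity, $\sum_j\norm{(\1-B_{v\tau})\phi_j}^2\le\beta(v)^2$. Let $A_j$ be the part of $A$ where $-\frac12\le\tau E-j<\frac12$. Since $|\kappa|\ge2/\pi$ on $[-\frac12,\frac12]$, we obtain from \eqref{eq:AH}, for $v\ge1$,
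\begin{align*}
\norm{P(A)\phi}^2\ &\le\ \frac{\pi^2}4\sum_j\norm{P(A_j)\phi_j}^2\\
&\le\ \frac{\pi^2}2\sum_j\Big(\norm{P(A_j)B_{v\tau}}^2\norm{\phi_j}^2+\norm{(\1-B_{v\tau})\phi_j}^2\Big)\\
&\le\ C\,v\,|A|+\frac{\pi^2}2\,\beta(v)^2\;.
\end{align*}
Choosing $v$ large and then $|A|$ small, we see that $\norm{P(A)\phi}\to0$ as $|A|\to0$, uniformly in $\tau,t,s$.

By Lusin's theorem there is a continuous, compactly supported $g$ with $\norm g_\infty\le\norm f_\infty$ which equals $f$ on $J'\setminus A$, where $A\subset J'$ has measure as small as we like. Then
\[
\norm{[f(H),W]\psi}\le\norm{[g(H),W]\psi}+2\norm f_\infty\big(\norm{P(A)\phi}+\norm{P(\R\setminus J')\phi}+\norm{P(A)\psi}\big).
\]
The terms $\norm{[g(H),W]\psi}$ and $\norm{P(\R\setminus J')\phi}$ tend to zero by Lemma~\ref{UC}; for the latter, use a continuous function equal to $1$ on $J$ and supported in $J'$. The other two terms are uniformly small when $|A|$ is small.
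\end{proof}

The assumption on $H$ cannot simply be dropped, even for a step potential in one dimension. The example is a sparse potential of Pearson's type \cite{Pe}.

\begin{thm}\label{example}
There are a potential $V:\Z\to\{0,1\}$ and a Borel set $A$ with the following property. For $H=H_{\rm free}+V$ on $\ell^2(\Z)$, $\Lambda=\frac\pi2\sgn(x)$ and $f=\chi_A$,
\[
\limsup_{\tau\to\infty}\ \norm{D_\tau(1,0)\,\delta_0}^2\ \ge\ 1/3\;.
\]
\end{thm}

\begin{proof}
All potentials in this proof are even and vanish at $0$. Let $\Pi$ be the projection onto odd functions, which commutes with $H$. Let $S=\sgn(x)$ with $\sgn(0)=0$, and put $T_\tau=\e^{\im(\tau H+\Lambda)}$ and $q(V,\tau)=\norm{\Pi T_\tau\delta_0}^2$.

Suppose first that $V$ has finite support. Then the spectrum is purely absolutely continuous on $[-2,2]$, with finitely many simple eigenvalues outside. Since $\norm{H\delta_0}^2=2$, Chebyshev's inequality shows that $\psi=P_c\delta_0$ has $\norm\psi^2\ge1/2$. The eigenvectors which contribute to $\delta_0$ are even, so $\Pi T_\tau(\delta_0-\psi)\to0$ by Lemma~\ref{eig}.

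Because $[H,S]$ has finite rank, Pearson's trace class theorem \cite[Thm.~XI.7]{RS} shows that
\[
S_\infty\ =\ \sotlim_{u\to\infty}\ \e^{-\im uH}S\e^{\im uH}P_c
\]
exists. It commutes with $H$ and maps even functions to odd ones. Also $S_\infty^2=P_c$, since $\1-S^2$ has rank one. By Duhamel's formula and dominated convergence,
\[
\norm{\e^{-\im\tau H}T_\tau\psi-\e^{\im\pi S_\infty/2}\psi}\le\frac\pi2\int_0^1\norm{(\e^{-\im r\tau H}S\e^{\im r\tau H}-S_\infty)\,\e^{\im r\pi S_\infty/2}\psi}\di r\ \longrightarrow\ 0\;.
\]
The vector $\e^{\im\pi S_\infty/2}\psi=\im S_\infty\psi$ is odd and has norm $\norm\psi$. Hence $\lim_\tau q(V,\tau)\ge1/2$.

We now construct $V$ inductively. Let $x_1=1$, and let $V_k$ be the indicator function of $\{\pm x_1,\dots,\pm x_k\}$. Choose $\tau_k\ge k$ with $q(V_k,\tau_k)>1/3$. For fixed $\tau$, the function $q$ is continuous under pointwise convergence of $\{0,1\}$-valued potentials. So we can choose $x_{k+1}>2x_k$ so large that $q(V,\tau_k)>1/3$ for every such $V$ which agrees with $V_k$ on $|x|<x_{k+1}$. Let $V=\lim V_k$. Then $q(V,\tau_k)>1/3$ for all $k$.

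It remains to show that $\Pi$ is a spectral projection of $H$, since then $\norm{D_\tau(1,0)\delta_0}^2=q(V,\tau)$. On odd functions, $H$ is equivalent to the half line operator $H_+$ on $\ell^2(\{1,2,\dots\})$, with cyclic vector $\delta_1$. Remling \cite[Thm.~1.1]{Re} proved that a half line potential which takes finitely many values and has some absolutely continuous spectrum is eventually periodic. Our $V$ is not eventually periodic, so $H_+$ has purely singular spectrum. Its spectral measure is therefore carried by the Lebesgue null set
\[
A=\Big\{E:\ \lim_{\eta\downarrow0}\mathrm{Im}\,m(E+\im\eta)=\infty\Big\}\;,\qquad m(z)=\langle\delta_1,(H_+-z)^{-1}\delta_1\rangle\;.
\]
On even functions $\delta_0$ is cyclic, and $G(z):=\langle\delta_0,(H-z)^{-1}\delta_0\rangle=-1/(z+2m(z))$. As in the theory of Aronszajn and Donoghue, $G(E+\im\eta)\to0$ on $A$, while the singular part of the spectral measure of $\delta_0$ is carried by the set where $\mathrm{Im}\,G(E+\im\eta)\to\infty$. Hence this measure gives no weight to $A$, and $\Pi=P(A)$.
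\end{proof}

We do not have a condition which is both necessary and sufficient for a Schr\"odinger operator to satisfy the conclusion of Theorem~\ref{local}.

\section{Unbounded perturbations}\label{sec:unb}

Finally we allow $\Lambda$ to grow with the energy at an arbitrary rate. The only new obstruction is escape to infinite energy.

Let $Q_M=P([-M,M])$ and $\mathcal D=\bigcup_M\Ran Q_M$. Suppose that $\Lambda(t)$ is symmetric on $\mathcal D$ and that $\Lambda(\cdot)Q_M$ is $L^1$ in norm for each $M$. Suppose that, for large $\tau$, $W_\tau$ is a strongly continuous unitary propagator which solves \eqref{eq:IVP} weakly:
\begin{equation}\label{eq:weak}
\langle x,W_\tau(t,s)\psi\rangle=\langle x,\psi\rangle-\im\int_s^t\langle(\tau H+\Lambda(r))x,W_\tau(r,s)\psi\rangle\,\di r\;,\quad x\in\mathcal D,\ \psi\in\Hi\;.
\end{equation}

\begin{thm}\label{unb}
Under these assumptions the following are equivalent.
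\begin{enumerate}
\item For every $\psi\in\Hi$,
\[
\gamma_M(\psi):=\limsup_{\tau\to\infty}\ \sup_{t,s}\norm{(\1-Q_M)W_\tau(t,s)\psi}\ \longrightarrow\ 0\qquad(M\to\infty)\;.
\]
\item For every bounded Borel $f$ and every $\psi\in\Hi$,
\[
\limsup_{\tau\to\infty}\ \sup_{t,s}\norm{D_\tau(t,s)\psi}\ \le\ \norm{\rho_f(H)P_c\psi}\;.
\]
\end{enumerate}
Both hold if $\Lambda(t)$ is symmetric on $\Dom H$ and $t\mapsto\Lambda(t)(H+\im)^{-1}$ is $C^1$ in norm.
\end{thm}

\begin{proof}
If (2) holds, then $f=\chi_{[-M,M]}$ gives $\gamma_M(\psi)\le\norm{(\1-Q_M)\psi}$, which implies (1).

Assume (1). By density it suffices to prove (2) for $\psi\in\Ran Q_{M_0}$. For $M>M_0$, let $W^M_\tau$ be the propagator for the bounded perturbation $Q_M\Lambda Q_M$, and let $\phi(r)=W^M_\tau(r,s)\psi\in\Ran Q_M$. By \eqref{eq:weak}, $Q_MW_\tau(r,s)\psi$ is absolutely continuous in $r$, and
\[
\frac{\di}{\di r}\langle\phi(r),W_\tau(r,s)\psi\rangle\ =\ -\im\,\langle\Lambda(r)\phi(r),(\1-Q_M)W_\tau(r,s)\psi\rangle\;.
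\]
Moreover
\[
\norm{\Lambda(r)\phi(r)}\ \le\ \norm{\Lambda(r)Q_{M_0}}\norm\psi+\norm{\Lambda(r)Q_M}\norm{(\1-Q_{M_0})\phi(r)}\;.
\]
The last factor tends to zero uniformly in $r,s$, by Theorem~\ref{main} applied to $W^M_\tau$ and $\chi_{[-M_0,M_0]}$. Since both propagators are unitary, it follows that
\[
\limsup_{\tau\to\infty}\ \sup_{t,s}\norm{(W_\tau-W^M_\tau)(t,s)\psi}^2\ \le\ 2\,\gamma_M(\psi)\norm\psi\int_0^1\norm{\Lambda(r)Q_{M_0}}\di r\;.
\]
The right side vanishes as $M\to\infty$, and the same is true with $f(H)\psi$ in place of $\psi$. Now (2) follows from \eqref{eq:sot} for $W^M_\tau$, using $\sin\theta_*\le1$.

For the last assertion we use the resolvent argument of \cite[Sec.~2]{ES}. For large $\tau$ the operators $H+\Lambda(t)/\tau$ are self adjoint on $\Dom H$, and the propagator exists and preserves this domain \cite[Thm.~X.70]{RS}. Let $G_\tau(t)=(H+\Lambda(t)/\tau\pm\im)^{-1}$. Both $G_\tau(t)-(H\pm\im)^{-1}$ and $\dot G_\tau(t)$ are $O(1/\tau)$ in norm, and
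\[
\partial_t\big(W_\tau(s,t)\,G_\tau(t)\,W_\tau(t,s)\big)\ =\ W_\tau(s,t)\,\dot G_\tau(t)\,W_\tau(t,s)\;.
\]
Hence $\norm{[(H\pm\im)^{-1},W]}\to0$. By the Stone--Weierstrass theorem, $\norm{[g(H),W]}\to0$ for every continuous $g$ vanishing at infinity. Taking $0\le g\le1$ supported in $[-M,M]$ and equal to $1$ on $[-M+1,M-1]$, we get $\gamma_M(\psi)\le\norm{(\1-Q_{M-1})\psi}$. This proves (1).
\end{proof}

\end{document}
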